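# Coherence resonance in the FitzHugh–Nagumo system with noise on the slow variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pikovsky and Kurths observed in 1997 that an excitable FitzHugh–Nagumo system with noise on the slow variable spikes most regularly at an intermediate noise intensity. We prove this effect and determine the optimum. Let $\varepsilon$ be the time scale separation, $\delta$ the distance to the Hopf bifurcation, and $\ell=\delta+\sqrt\varepsilon$. As $\ell\to0$, the infimum over all noise intensities of the coefficient of variation of interspike intervals has order $\ell$. This order is reached only for intensities of order $\ell^{3/2}$. The rescaled resonance curve converges to a curve defined by the normal form of the fold. No relation between $\varepsilon$ and $\delta$ is assumed. When $\varepsilon\ll\delta^2$, the limiting curve is an explicit integral and has a unique minimum. The main tool for weak noise is an inequality that bounds the duration of loops of a planar diffusion by the standard deviation of its spiking time.

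*2020 Mathematics Subject Classification.* 60H10, 34F05 (primary), 34E15, 92C20 (secondary).

*Keywords and phrases.* Slow–fast system, fold bifurcation, noise, relaxation oscillation, coherence resonance, interspike interval.

## 1 Introduction

This article is about planar slow–fast systems with folds, in which only the slow variable is subject to noise. The deterministic passage through a fold is classical [14], and the effect of noise on the fast variable is described in [4]. For noise on the slow variable, Bergeot, Berglund and Zogheib [3] computed the mean and variance of the slow variable after one passage through a fold, to lowest order in the noise intensity. Wu [18] obtained concentration estimates away from folds.

These results are local, but the question behind [3] is global: what does such noise do to relaxation oscillations? To answer it, one must follow the paths through many folds, allow the noise to compete with the drift, and control the rare paths that linger near a fold.

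The best-known global effect of noise on the slow variable is *coherence resonance*. Pikovsky and Kurths [16] simulated the system
$$\varepsilon\,du=(u-\tfrac13u^3-v)\,dt,\qquad dv=(u+a)\,dt+\sigma\,dW_t \tag{1.1}$$
with $\varepsilon$ small and $a$ slightly larger than $1$. Without noise, it comes to rest. With noise, it emits spikes, which are irregular for weak and for strong noise, and nearly periodic in between. A related effect had been seen in [10]. The phenomenon has since been found in many excitable systems, see the review [12].

Lindner and Schimansky-Geier [13] analysed the effect in the formal limit $\varepsilon=0$. DeVille, Vanden-Eijnden and Muratov [8] gave asymptotic arguments for periodic spiking near the Hopf bifurcation. The noise scales $(a-1)^{3/2}$ and $\varepsilon^{3/4}$ appear in the phase diagram proposed by Muratov and Vanden-Eijnden [15].

Rigorous results cover other aspects of the model. Berglund and Landon [5] proved, for noise on both variables, that the number of small oscillations between spikes is asymptotically geometric, and bounded its parameter for weak noise. León and Samson [11] studied ergodicity and up-crossings in the hypoelliptic case. Large deviations and noisy canards are treated in [9] and [17]. To our knowledge, the existence of the resonance in (1.1) has not been proved.

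Our main result, Theorem 2.2, proves it whenever $\varepsilon$ and $a-1\ge0$ are small. It compares all noise intensities $\sigma\in(0,\infty)$, locates the optimal ones, and gives the best possible regularity up to a factor $1+o(1)$.

Section 2 states the results and Section 3 outlines the proofs. Section 4 constructs the stationary spike train and proves the loop inequality. Section 5 analyses the passage near the fold. Sections 6, 7 and 8 treat intermediate, weak and strong noise. Section 9 studies the limiting curve.

## 2 Results

### 2.1 Set-up

Put $x=u+1$, $y=-v-\frac23$ and $\delta=a-1$, and change the sign of $W$. Then (1.1) becomes
$$\varepsilon\,dx_t=(y_t-\varphi(x_t))\,dt,\qquad dy_t=-(x_t+\delta)\,dt+\sigma\,dW_t,\qquad \varphi(x)=\tfrac13x^3-x^2. \tag{2.1}$$
We assume $0<\varepsilon\le1$, $0\le\delta\le\frac14$ and $\sigma>0$, and write $Z=(x,y)$. The critical manifold $y=\varphi(x)$ has folds at $(0,0)$ and $(2,-\frac43)$. The equilibrium lies at $x=-\delta$.

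A *spike* occurs when $x$ first reaches $1$ after having been nonpositive. The *reset* is the next time at which $x=0$. Let $\mathbb P_\mu$ be the law of the stationary solution. Let $\mathbb P^0$ be its Palm version with a spike at time $0$, and denote by $\rho$ the following reset and by $T$ the following spike. We set
$$m=\mathbb E^0T,\qquad \Delta^2=\operatorname{Var}^0(T),\qquad R(\varepsilon,\delta,\sigma)=\Delta/m.$$
The coefficient of variation $R$ is the measure of irregularity used in [16]. For every initial condition, it is the almost sure limit of its empirical counterpart (Section 4.1).

The limit will be described by the normal form
$$\eta\,dX_t=(Y_t+X_t^2)\,dt,\qquad dY_t=-(X_t+b)\,dt+s\,dW_t, \tag{2.2}$$
where $\eta,b,s\ge0$ and $W$ is a two-sided Brownian motion. It differs from the normal form in [3] in that the slow drift vanishes near the fold. If $\eta>0$, we denote by $\tau_\infty$ the explosion time. If $\eta=0$, the first equation means $X=-\sqrt{-Y}$, and $\tau_\infty$ is the first zero of $Y$.

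Let $\bar X$ solve $\dot{\bar X}=(\bar X+b)/(2\bar X)$ with $\bar X_t\to-\infty$ as $t\to-\infty$. It is unique up to a shift of time, which does not affect variances.

**Proposition 2.1.** *Almost surely, (2.2) has a unique solution on $(-\infty,\tau_\infty)$ such that*
$$X_t-\bar X_t=O(|t|^{-1/4}),\qquad Y_t+\bar X_t^2=O(|t|^{3/4})\qquad\text{as }t\to-\infty. \tag{2.3}$$
*For $s>0$, the function $V(\eta,b,s)=\operatorname{Var}(\tau_\infty)$ is finite, positive and continuous. It satisfies*
$$V(\lambda^2\eta,\lambda b,\lambda^{3/2}s)=\lambda^2V(\eta,b,s),\qquad\lambda>0. \tag{2.4}$$

We call this solution the *entrance solution*.

### 2.2 Main results

Put $\ell=\delta+\sqrt\varepsilon$ and $\theta=\delta/\ell$. For $\theta\in[0,1]$ and $u>0$, define
$$F_\theta(u)=\tfrac13V\big((1-\theta)^2,\theta,u\big)^{1/2}.$$

**Theorem 2.2 (Coherence resonance).** *The following hold as $\ell\to0$, uniformly in $\theta$.*

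1. *Locally uniformly in $u\in(0,\infty)$,*
$$R(\varepsilon,\delta,u\ell^{3/2})=(1+o(1))\,\ell F_\theta(u).$$
2. *For every $M$ there is a $K$ such that, for $\ell$ small enough, $R\ge M\ell$ for all $\sigma\notin[K^{-1}\ell^{3/2},K\ell^{3/2}]$.*
3. *The function $F_\theta$ attains its minimum, which lies between two positive constants independent of $\theta$, and*
$$\inf_{\sigma>0}R(\varepsilon,\delta,\sigma)=(1+o(1))\,\ell\min_{u>0}F_\theta(u).$$
4. *There is an absolute constant $c>0$ such that, for $\ell$ small enough, $R\ge c$ if $\sigma\le\ell^4$ or $\sigma\ge1$. For fixed $\varepsilon$ and $\delta$, $R\to\infty$ as $\sigma\to\infty$.*

The first statement comes from a limit theorem for the interspike interval. Put
$$r=\delta+\sqrt\varepsilon+\sigma^{2/3},\qquad(\eta,b,s)=(\varepsilon/r^2,\ \delta/r,\ \sigma/r^{3/2}). \tag{2.5}$$

**Theorem 2.3.** *Fix $K$, and let $\sigma\to0$ with $\ell\le K\sigma^{2/3}$. Then*
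$$m\to3,\qquad \Delta^2=(1+o(1))\,V(\varepsilon,\delta,\sigma),$$
*so that $R$ has order $\sigma^{2/3}$. If $(\eta,b,s)$ converges, then $(T-m)/r$ converges in law to $\tau_\infty-\mathbb E\tau_\infty$, taken at the limiting parameters.*

For $\varepsilon\ll\delta^2$ the curve is explicit. With $\Psi_b(w)=\frac23w^{3/2}-bw$, let
$$J(b)=2\int_{0<w_1<w_2<\min(w_3,w_4)}e^{\Psi_b(w_1)+\Psi_b(w_2)-\Psi_b(w_3)-\Psi_b(w_4)}\,dw_1\cdots dw_4 .$$

**Proposition 2.4.** *One has $F_1(u)=\sqrt{J(b)}/(3b)$ with $b=(2/u^2)^{1/3}$. As a function of $b>0$, this expression is strictly log-convex and has a unique minimiser $b_*$. Consequently, if $\delta\to0$ and $\varepsilon/\delta^2\to0$, then*
$$\inf_\sigma R\sim\frac{\sqrt{J(b_*)}}{3b_*}\,\delta,$$
*and any $\sigma$ with $R\sim\inf_\sigma R$ satisfies $\sigma\sim\sqrt2\,(\delta/b_*)^{3/2}$.*

### 2.3 Discussion

In [16], the resonance is explained by a competition between the fluctuations of an activation time and those of an excursion time. Theorem 2.3 shows that, to leading order, both arise in the same shrinking neighbourhood of one fold. The rest of the orbit contributes $o(r)$ to $\Delta$. This includes the second fold, which is of the type studied in [3]. To the right of the optimum, for $\ell^{3/2}\ll\sigma\ll1$, one obtains
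$$R\sim\tfrac13V(0,0,1)^{1/2}\sigma^{2/3}.$$

The theorem also limits the regularity that noise can create. Moving closer to the bifurcation improves the order of $\inf_\sigma R$ only until $\delta\asymp\sqrt\varepsilon$. Even at $\delta=0$, no noise intensity gives $R\ll\sqrt\varepsilon$.

Our results are asymptotic, and do not say how small $\ell$ must be. We prove uniqueness of the minimiser of $F_\theta$ only for $\theta=1$.

## 3 Structure of the proofs

- Section 4 uses the fact that the phase space is a plane. The conditional expectation of $T$ is a martingale, equal to the elapsed time plus a function of the position. If the path intersects itself, this martingale has increased by the duration of the loop. Long loops therefore force a large variance.
- Section 5 proves convergence to the normal form, with moment bounds that are uniform as $\eta\to0$. These bounds include the paths that follow the repelling branch or return to the fold many times.
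- Section 6 shows that the large excursion is deterministic up to an error $O(r^{5/4})$, which gives Theorem 2.3.
- Section 7 treats $\sigma\ll\ell^{3/2}$. This range contains canards, small oscillations and exponentially rare spikes. With the loop inequality, no asymptotics of the escape rate are needed.
- Section 8 treats $\sigma$ bounded below, and completes the proof of Theorem 2.2.

The letters $c,C$ denote positive constants that may change from line to line. We write $Y^\pm$ for the positive and negative parts of $Y$.

We use the following principle of *repeated trials*. Suppose that each of a sequence of trials, conditionally on the past, succeeds with probability at least $c$ and has a duration of $L^p$-norm at most $A$. By Minkowski's inequality, the time of the first success has $L^p$-norm at most $A\sum_{k\ge0}(1-c)^{k/p}$.

## 4 The stationary spike train

### 4.1 Moment bounds

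Consider the family
$$\varepsilon\,dx=(y+\kappa x^2-\tfrac13x^3)\,dt,\qquad dy=-(x+\delta)\,dt+\sigma\,dW,\qquad\varepsilon,\sigma,\kappa\in(0,1]. \tag{4.1}$$
If $\sigma\le1$, then (2.1) is the case $\kappa=1$. If $\sigma>1$, measure $x,y,t$ in units of $\sigma^{1/2},\sigma^{3/2},\sigma$. This turns (2.1) into (4.1) with $\kappa=\sigma^{-1/2}$ and with $(\varepsilon,\delta,\sigma)$ replaced by $(\varepsilon\sigma^{-2},\delta\sigma^{-1/2},1)$. The spike threshold becomes $x=\kappa$.

**Lemma 4.1.** *System (4.1) has a unique invariant probability measure $\mu$. Under $\mathbb P_\mu$, each moment of $\sup_{[0,1]}|Z|$ is bounded uniformly in the parameters. There is a fixed bounded set $B$ such that*
$$\mathbb P_\mu(Z\text{ leaves }B\text{ during }[0,t])\le C(1+t)e^{-1/\sigma^2}.$$

*Proof.* Let $\mathcal L$ be the generator and $U=2+y^2+\varepsilon x^2-\varepsilon x\tanh y$. Then $U\ge1+y^2+\frac12\varepsilon x^2$, $(\partial_yU)^2\le8U$, and
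$$\mathcal LU=-\tfrac23x^4-y\tanh y-2\delta y+O(1+|x|^3).$$
Hence, for $p\ge1$,
$$\mathcal LU^p\le pU^{p-1}\big[C+4p\sigma^2-\tfrac12(x^4+|y|)\big]. \tag{4.2}$$
This gives non-explosion and the existence of $\mu$.

The process is strong Feller by Hörmander's condition. It is irreducible by the support theorem, since any smooth path $x$ can be produced by a suitable control. So $\mu$ is unique and equivalent to the transition probabilities [6, Chapter 4].

Let $K_p$ be the compact set where the bracket in (4.2) is at least $-1$. On $K_p$ we have $U\le A_p:=C(1+p\sigma^2)^2$. Thus $\mathcal LU^p\le CpA_p^p-pU^{p-1}$ everywhere, and $\int U^{p-1}d\mu\le CA_p^p$. The maximal inequality for nonnegative supermartingales gives
$$\mathbb P_\mu\Big(\sup_{[0,t]}U>A\Big)\le C(1+t)\,p\,A_{p+1}^{p+1}A^{-p}.$$
Moreover, $\varepsilon\frac{d}{dt}|x|\le-\frac16|x|^3$ when $|x|\ge C(1+|y|)$, so $|x_t|\le C(1+\sup_{[t-1,t]}|y|)$. Fixed values of $p$ give the moment bounds, and $p=\sigma^{-2}$ gives the last claim. ∎

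We return to (2.1). Between two spikes, $x$ leaves the level $1$ downwards and the level $0$ upwards. At these times $y\le-\frac23$ and $y\ge0$, respectively. So the number $N$ of spikes in $[0,1]$ is at most $1+CH^3$, where $H$ is the $\frac13$-Hölder constant of $y$ on $[0,1]$. Hence $N$ has all moments under $\mathbb P_\mu$, uniformly for $\sigma\le1$. Its mean is positive by the support theorem.

The Palm measure is therefore well defined, and $m=1/\mathbb E_\mu N$. With $\Theta_t$ denoting the time shift, nonnegative functionals $f$ satisfy [1, Chapter 1]
$$\mathbb E^0f=m\,\mathbb E_\mu\sum_{\text{spikes }t\in[0,1]}f\circ\Theta_t,\qquad \mathbb E_\mu f=\frac1m\,\mathbb E^0\int_0^Tf\circ\Theta_t\,dt. \tag{4.3}$$
Under $\mathbb P^0$, the process solves (2.1) for $t\ge0$, and $Z_T$ has the same law as $Z_0$. The intervals form a stationary ergodic sequence. Together with the equivalence of measures above, this gives the claim on empirical averages in Section 2.1.

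For $\sigma\le1$, we have
$$\mathbb E^0|Z_0|^p\le C_pm,\qquad \mathbb P^0(Z\text{ leaves }B\text{ during }[0,T])\le Cm\,e^{-1/\sigma}. \tag{4.4}$$
Both bounds follow from (4.3), Lemma 4.1 and the Cauchy–Schwarz inequality. For the second, take $t=e^{1/\sigma}$ and use $\mathbb P^0(T>t)\le m/t$.

### 4.2 The loop inequality

Let $t_+\in[0,\rho]$ and $t_-\in[\rho,T]$ be times at which $x$ attains its maximum and its minimum over $[0,T]$.

**Proposition 4.2.** *For all parameter values and all $\alpha\in(0,1)$, the following holds with $\mathbb P^0$-probability at least $1-3\alpha$. Whenever $t_1,t_2$ lie both in $[t_+,t_-]$ or both in $[t_-,T]$, and $x_{t_1}=x_{t_2}$, one has*
$$|t_2-t_1|\le4\Delta/\alpha.$$
*On this event, no level is visited by $x$ at three times in $[t_+,T]$ that are pairwise more than $4\Delta/\alpha$ apart.*

*Proof.* We may assume $0<\Delta<\infty$. If $\Delta=0$, replace it in the proof by an arbitrarily small positive number.

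*Step 1: the longest return is a loop.* The function $x$ is $C^1$, and $\dot x$ vanishes at $t_\pm$. This also holds if $t_+=0$, because $\dot x_0\ge0$.

Among the pairs $t_1\le t_2$ in $[t_-,T]$ with $x_{t_1}\ge x_{t_2}$, choose one that maximises $L=t_2-t_1$, and suppose $L>0$. A pair with strict inequality could be widened. So $x_{t+L}-x_t\ge0$ on $[t_-,T-L]$, with equality at $t_1$. There are three cases.

- If $t_1$ is interior to this interval, then $\dot x_{t_1}=\dot x_{t_2}$.
- If $t_1=t_-$, both times are minimisers, and both derivatives vanish.
- The case $t_2=T$ is impossible, since $x<1$ on $[\rho,T)$.

As $y=\varphi(x)+\varepsilon\dot x$, we obtain $Z_{t_1}=Z_{t_2}$. The same argument applies to $-x$ on $[t_+,t_-]$, where both boundary cases give vanishing derivatives. It is thus enough to consider pairs with $Z_{t_1}=Z_{t_2}$.

*Step 2: three maximal inequalities.* For a solution started at $z$, let $S_2$ be the hitting time of $\{x\ge1\}$. Let $S_1$ be the first time in this set after a visit to $\{x\le0\}$. Denote their means and variances by $m_i(z)$ and $v_i(z)$, and put $q(z)=\mathbb P_z(S_1=S_2)$.

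Set $i(t)=1$ for $t<\rho$ and $i(t)=2$ otherwise. By the strong Markov property and the optional section theorem [7], almost surely, for all $t\le T$,
$$M_t:=\mathbb E^0[T\mid\mathcal F_t]=t+m_{i(t)}(Z_t),\qquad \operatorname{Var}^0(T\mid\mathcal F_t)=v_{i(t)}(Z_t).$$
The conditional variance is a nonnegative supermartingale with mean at most $\Delta^2$. So, outside an event of probability $2\alpha$,
$$\sup_t|M_t-m|\le\Delta/\sqrt\alpha,\qquad\sup_{t\le T}v_{i(t)}(Z_t)\le\Delta^2/\alpha.$$

Let $g$ be the last zero of $x$ before $T$, and let $A_t$ be the right-continuous version of $\mathbb P^0(g>t\mid\mathcal F_t)$. If $S=\inf\{t:A_t<\alpha\}$, then $\mathbb P^0(g>S)=\mathbb E^0[A_S;S<\infty]\le\alpha$. Also $A_t=q(Z_t)$ whenever $\rho\le t<T$ and $x_t>0$. So, outside a further event of probability $\alpha$, we have $q(Z_t)\ge\alpha$ at all such times $t<g$.

*Step 3: conclusion.* Let $Z_{t_1}=Z_{t_2}=z$ with $t_1<t_2$. If $i(t_1)=i(t_2)$, then $t_2-t_1=M_{t_2}-M_{t_1}\le2\Delta/\sqrt\alpha$.

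Otherwise $t_1<\rho\le t_2\le t_-\le g$ and $x_{t_2}=x_{t_1}>0$, so $q(z)\ge\alpha$. On $\{S_1=S_2\}$, the variable $(S_1-m_1(z))-(S_2-m_2(z))$ equals $m_2(z)-m_1(z)$. Taking $L^2$-norms gives
$$\sqrt\alpha\,|m_1(z)-m_2(z)|\le\sqrt{v_1(z)}+\sqrt{v_2(z)}\le2\Delta/\sqrt\alpha.$$
Hence $t_2-t_1\le2\Delta/\sqrt\alpha+2\Delta/\alpha$. ∎

## 5 Analysis near the fold

Measuring $x,y,t$ in units of $r,r^2,r$ gives
$$\eta\,dX=P\,dt,\qquad dY=-(X+b)\,dt+s\,dW,\qquad P=Y-\Phi(X),\quad\Phi(X)=\tfrac r3X^3-X^2. \tag{5.1}$$
In this section, $\eta\in(0,1]$ and $b,s\in[0,1]$ are arbitrary, and $r$ is small. We start from $X\le1/r$ and stop at the hitting time $\tau$ of $X=1/r$. Note that $-\Phi(X)\ge\frac23X^2$ for $X\le1/r$, and $-\Phi'(X)\ge X$ for $0\le X\le1/r$.

We write $\hat Y=Y-sW$ and $\hat P=P-sW$. Both are differentiable in time.

### 5.1 Moments of the spiking time

**Lemma 5.1.** *Suppose that $sW\ge-n$ on $[0,t]$, where $n\ge1$ and $t\le\tau$. During this interval, the set*
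$$\mathcal C=\{X\ge4,\ X^2\ge6(n-\hat Y)\}$$
*is forward invariant, and $\eta\dot X\ge\frac12X^2$ in it. Moreover,*
$$Y_t^-\le C(Y_0^-+n+t^2)+3\log(1/r)\,1_{\{X_t\ge4\}}. \tag{5.2}$$

*Proof.* In $\mathcal C$, we have $P\ge-(n-\hat Y)+\frac23X^2\ge\frac12X^2$. Hence $\frac d{dt}(X^2+6\hat Y)\ge X^3-6(X+1)>0$, which proves invariance.

The derivative of $n-\hat Y$ is $X+b$. Outside $\mathcal C$, it is at most $5+\sqrt{6(n-\hat Y)^+}$. Inside, it is at most $3\frac d{dt}\log X$. Integrating gives (5.2). ∎

**Proposition 5.2.** *Let $s\ge s_0>0$.*

1. *If $Y_0\ge-K$ with $K\ge0$, then $\mathbb P(\tau\le6)\ge c(K,s_0)>0$.*
2. *For every $p$, $\|\tau\|_p\le C(p,s_0)(1+Y_0^-)$.*

*Proof.* Put $X_*=\sqrt{6(K+3)}$ and $A=X_*+K+3$. With probability at least $c(K,s_0)$, we have $|sW_t-At|\le1$ on $[0,6]$. Until $X\ge X_*$, we then have $Y_t\ge-K-1+(K+2)t$, and so $\dot X\ge1+\frac23X^2$ for $t\ge1$. Thus $X\ge\min(X_*,1/r)$ at some time before $5$, with $Y\ge-K-1$. Restarting there, Lemma 5.1 with $n=2$ gives $\tau\le6$.

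For the second claim, we bound the durations of two stages.

*Leaving the strip $0<X<1/r$.* Let $\tilde P=P-\eta/(2-rX)$, an analogue of the variable $z$ in [5]. It satisfies
$$d\tilde P=\Big[\frac{X(2-rX)}\eta\tilde P-b-\frac{rP}{(2-rX)^2}\Big]dt+s\,dW.$$
In the strip, the first drift term has the sign of $\tilde P$. For $|\tilde P|\le8$, the other terms add up to at most $2$ in modulus. So $\mathcal L\cosh(\lambda\tilde P)\ge1$ there, for a suitable $\lambda=\lambda(s_0)$. Within a time of bounded expectation, the path therefore leaves the strip or reaches $|P|\ge7$.

Restart from such a point, and suppose $|sW|\le1$ on $[0,3]$. We have $\frac d{dt}\hat P=-\Phi'(X)\dot X-X-b$. This is at least $\frac12X\dot X-1$ while $P\ge2$, and at most $X\dot X$ while $P\le-2$. In both cases, $P$ keeps its sign in the strip, and
$$|\dot X|\ge|P|\ge3+\tfrac14(X-X_0)^2\qquad\text{for }t\le3.$$
This forces an exit before time $3$. By repeated trials, the exit time has bounded moments of all orders.

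*Returning to $\{Y\ge-16\}$ from $\{X\le0\}$.* While $Y\le-16$, we have $P\le-6$ for $X\in[-3,0]$. So $X$ remains nonpositive, and $X\le-3$ from time $\frac12$ on. Hence $Y_t\ge Y_0-2+2t+sW_t$. The return time has $L^p$-norm at most $C(1+Y_0^-)$, and no spike occurs before it.

By (5.2), the two stages in succession last a time of $L^p$-norm at most $C(1+Y_0^-)$. Starting from $\{Y\ge-16\}$, let a trial consist in waiting for a time $6$ and then running both stages. Its duration has bounded moments, again by (5.2). By the first claim, it contains a spike with probability at least $c$. ∎

### 5.2 Entrance along the attracting branch

Let $(\bar X,\bar Y)$ be the reduced orbit defined for $t\le0$ by
$$\bar Y=\Phi(\bar X),\qquad\dot{\bar X}=\frac{\bar X+b}{\bar X(2-r\bar X)},\qquad\bar X_0=-2.$$
Fix $K_0$. On $[-2K_0/r,0]$, we have $\dot{\bar X}\asymp1$ and $|\bar X_t|\asymp1+|t|$. We call an initial condition at time $-t_0$ *admissible* if
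$$K_0^{-1}\le rt_0\le K_0,\qquad|X-\bar X|\le K_0t_0^{-1/4},\qquad|Y-\bar Y|\le K_0t_0^{3/4}.$$
In the original variables, the initial point is then within $O(r^{5/4})$ of a given point of the left branch, away from the fold.

We take $W$ two-sided with $W_0=0$. The variable $\Lambda=1+\sup_{t\le0}|W_t|(1+|t|)^{-3/4}$ has all moments.

**Lemma 5.3.** *There is a constant $C_0$ such that, for admissible initial conditions and $-t_0\le t\le-C_0\Lambda$,*
$$|X_t-\bar X_t|\le C\Lambda|t|^{-1/4},\qquad|Y_t-\bar Y_t|\le C\Lambda|t|^{3/4}.$$

*Proof.* Define the phase $\vartheta_t$ by $\bar Y_{\vartheta_t}=\hat Y_t$. Initially, $|\vartheta_t-t|\le C\Lambda|t|^{-1/4}$ and $|\hat P|<C_1\Lambda|t|^{3/4}$ for some $C_1\ge5$. Consider the maximal time interval on which
$$|\vartheta_t-t|\le|t|/2,\qquad|\hat P_t|\le C_1\Lambda|t|^{3/4},\qquad t\le-C_0\Lambda.$$
On it, $\hat P=\Phi(\bar X_\vartheta)-\Phi(X)$. For large $C_0$, it follows that $-X_t\asymp|t|$ and $|X_t-\bar X_{\vartheta_t}|\le C\Lambda|t|^{-1/4}$. We have
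$$\tfrac d{dt}\hat P=-(X+b)-\Phi'(X)(\hat P+sW)/\eta,\qquad\Phi'(X)\ge2|X|,\qquad|sW_t|\le2\Lambda|t|^{3/4}.$$
If $|\hat P|$ reached its bound, its derivative would be at most $-C_1\Lambda|X||t|^{3/4}$. This is smaller than the derivative of the bound, so the bound is never reached. Next,
$$\dot\vartheta=\frac{X+b}{\bar X_\vartheta+b}=1+O(\Lambda|t|^{-5/4}),$$
so $|\vartheta_t-t|\le C\Lambda|t|^{-1/4}$. The interval therefore extends to $-C_0\Lambda$, and both estimates follow. ∎

### 5.3 Convergence to the normal form

**Lemma 5.4.** *There is at most one solution of (2.2) that satisfies (2.3).*

*Proof.* Let $E$ and $D$ be the differences of the $X$- and $Y$-components of two such solutions. Then
$$\dot D=-E,\qquad\eta\dot E=D-kE,\qquad k=-(X^1+X^2)=(1+o(1))|t|.$$
The number $N=\sup_{t\le t_1}(|t|^{-3/4}|D|+|t|^{1/4}|E|)$ is finite. If $\eta=0$, then $E=D/k$. If $\eta>0$, then
$$E_t=\frac1\eta\int_{-\infty}^te^{-\frac1\eta\int_u^tk}\,D_u\,du,\qquad|D_u-D_t|\le N|t|^{-1/4}(t-u).$$
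In both cases, $E=D/|t|+o(1)N|t|^{-1/4}$, uniformly in $t\le t_1$ as $t_1\to-\infty$. Thus $\frac d{dt}(D/|t|)=o(1)N|t|^{-5/4}$. Since $D/|t|\to0$ at $-\infty$, integration gives $N\le o(1)N$. So $N=0$ for sufficiently negative $t_1$, and forward uniqueness completes the proof. ∎

**Proposition 5.5.** *Let $r_j\to0$ and $(\eta_j,b_j,s_j)\to(\eta,b,s)$. Drive the solutions of (5.1) by the same $W$, from any admissible initial conditions. Almost surely, they converge to the entrance solution, locally uniformly on $(-\infty,\tau_\infty)$. If $s>0$, their spiking times $\tau_j$ converge to $\tau_\infty$ almost surely and in every $L^p$.*

*Proof.* *Paths.* By Lemma 5.3, the functions $\hat Y^j$ are bounded and equi-Lipschitz on compact subsets of $(-\infty,-C_0\Lambda]$. If $\eta>0$, so are the $X^j$. If $\eta=0$ and $Y^j\to Y<0$, scalar comparison in $\eta_j\dot X^j=Y^j-\Phi(X^j)$ gives $X^j\to-\sqrt{-Y}$ locally uniformly.

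Every subsequential limit thus satisfies (2.2) and (2.3). By Lemma 5.4, the whole sequence converges. For $\eta>0$, convergence extends up to $\tau_\infty$ by continuous dependence. For $\eta=0$, it extends by the same comparison, since $X^j$ stays away from $0$ as long as $Y^j$ does. In particular, $\liminf\tau_j\ge\tau_\infty$.

*Moments.* Let $s>0$. For large $A$, we have $\mathbb P(\tau_j<-A)\le\mathbb P(C_0\Lambda>A)$. If $C_0\Lambda\le A^{1/4}$, then $Y^-\le CA^{1/2}$ at time $-\min(A^{1/4},t_0)$. The Markov property at that time and Proposition 5.2 give
$$\mathbb P(\tau_j>A)\le\mathbb P(C_0\Lambda>A^{1/4})+C_pA^{-p/2}.$$
So each moment of $\tau_j$ is bounded, and $\tau_\infty<\infty$. It remains to prove $\limsup\tau_j\le\tau_\infty$.

*The case $\eta>0$.* Restart at a time before $\tau_\infty$, and apply Lemma 5.1 with $r=0$. Outside $\mathcal C$, the variable $Y$ is bounded below and $X$ is bounded above on bounded time intervals. The equations then bound $X$ below and $Y$ above. So the limit enters the interior of $\mathcal C$ before it explodes, and $X\to+\infty$. For $t$ close to $\tau_\infty$, the approximating solutions are eventually in $\mathcal C$ at time $t$. Hence $\limsup\tau_j\le t+2/X_t$, and we let $t\uparrow\tau_\infty$.

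*The case $\eta=0$.* Fix a small $\gamma>0$. By the law of the iterated logarithm at the stopping time $\tau_\infty$, there is a $u\in(0,\gamma)$ with $s(W_{\tau_\infty+u}-W_{\tau_\infty})>6u$. Take $t_1<\tau_\infty$ close to $\tau_\infty$. As long as $X^j\le4$,
$$Y^j_t\ge Y^j_{t_1}-5(t-t_1)+s_j(W_t-W_{t_1}).$$
For large $j$, the right-hand side exceeds $-1$ on $[t_1,\tau_\infty+\gamma]$, and exceeds a positive constant near $\tau_\infty+u$. Since $\eta_j\to0$, $X^j$ reaches $4$ before time $\tau_\infty+\gamma$. Restarting there, it lies in $\mathcal C$ with $n=1$. So $\tau_j\le\tau_\infty+\gamma+\eta_j/2$. ∎

*Proof of Proposition 2.1.* Scaling $X,Y,t$ by $\lambda,\lambda^2,\lambda$ gives (2.4), and reduces all claims to parameters in $[0,1]$. Existence, uniqueness and finiteness have just been proved. Continuity follows by a diagonal argument, since Proposition 5.5 holds along every convergent sequence of parameters.

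For large $A$, Lemma 5.3 and Proposition 5.2(1), applied at time $-A$, give $\mathbb P(\tau_j\le6-A)\ge c(A)>0$. So $\tau_\infty$ is unbounded below, and $V>0$. ∎

## 6 Intermediate noise

We prove Theorem 2.3. The parameters are given by (2.5), so $s\ge s_0>0$. Here and in Section 7, we put $h=r^{5/4}$. Note that $\sigma\le r^{3/2}\ll h$ and $\varepsilon\le r^2\ll h^{3/2}$. We call an event *overwhelming* if its probability is $1-O(r^p)$ for every $p$.

**Lemma 6.1.** *We have $\mathbb E^0T^4\le Cr^{-24}$, and the event $\{|y_0|\le h\}$ is overwhelming under $\mathbb P^0$.*

*Proof.* As in (4.2), $(U+t)^p$ is a local supermartingale outside $K_p$. So the hitting time of $K_p$ from $z$ has $L^p$-norm at most $U(z)$. Also, $\mathbb E_zU^p(Z_S)\le U^p(z)+C_p\mathbb E_zS$ for stopping times $S$.

While $x\ge0$, we have $y_t\le y_0+\sigma W_t$. Starting in $K_p$, the right-hand side stays below $-2$ during $[\sigma^{-2},2\sigma^{-2}]$ with probability at least $c$. In that case $\varepsilon\dot x\le-c(1+x^3)$, which forces a reset. Repeated trials give $\|\rho\|_p\le C(\sigma^{-2}+U(z))$, and the same bound follows for $\|y_\rho\|_p$.

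Proposition 5.2 now yields $\|T\|_p\le Cr^{-4}U(z)$. By (4.4), $m\le Cr^{-4}(1+m)^{1/2}$. Hence $m\le Cr^{-8}$ and $\mathbb E^0T^4\le Cr^{-24}$. By (4.4) again, the event that $Z$ stays in $B$ during $[0,T]$ is overwhelming.

Pass to the variables (5.1), and restart at the first time from the reset on at which $Y\ge-16$. This time precedes the spike, and $Y\le0$ there. With overwhelming probability, $\tau\le r^{-1/8}$ and $|W|\le r^{-1/8}$ on $[0,\tau]$. Then (5.2) gives $Y_\tau\ge-Cr^{-1/4}$.

While $Y\ge0$, the drift of $Y+\eta\log(1+X^-)$ is at most $1$, because $P\ge X^2$ for $X<0$. We integrate from the last zero of $Y$ and use $X^-\le C/r$, to obtain $Y_\tau\le Cr^{-1/8}$. So $|y_T|\le h$ with overwhelming probability, and $y_0$ has the same law as $y_T$. ∎

Let $x_+(y)\ge2$ parametrise the right branch, and put
$$T_+=\int_{-4/3}^0\frac{dy}{x_+(y)+\delta}=\tfrac12+o(1).$$
Let $\bar x$ solve the reduced equation $\dot{\bar x}=(\bar x+\delta)/(\bar x(2-\bar x))$ with $\bar x_{T_+}=-1$.

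**Lemma 6.2.** *Suppose that $x_0=1$, $|y_0|\le h$, and $|\sigma W|\le h$ on $[0,1]$. Then $\rho<1<T$, and $Z_1=(\bar x_1,\varphi(\bar x_1))+O(h)$.*

*Proof.* With $\hat y=y-\sigma W$, we have $\dot{\hat y}=-(x+\delta)$ and $|\varepsilon\dot x-\hat y+\varphi(x)|\le h$. Let $t_1$ be the time at which $\hat y$ reaches $-\frac43+3h$.

*Right branch.* Before $t_1$, the curves $x_+(\hat y_t\pm2h)$ move at speed $O(h^{-1/2})\ll h/\varepsilon$. So the band between them is forward invariant. Initially, $x$ lies below the band. By convexity of $\varphi$ on $[1,\infty)$, its distance $d$ to the band satisfies $\varepsilon\dot d\le-h-cd$. It therefore enters the band within a time $C\varepsilon\log(1/h)\le h$.

In the band, $x=x_+(\hat y)+O(h(\hat y+\frac43)^{-1/2})$. Integrating $dt=-d\hat y/(x+\delta)$ gives $t_1=T_++O(h)$.

*Jump.* If $x$ has not returned to $1$ by time $t_1+5h$, then $\hat y\le-\frac43-2h$, and
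$$\varepsilon\dot x\le-h-\tfrac13(x-2)^2(x+1).$$
So $x$ reaches $1$ within a further time $C\varepsilon h^{-1/2}\le h$. During the next interval of length $h$, we have $\varepsilon\dot x=-\frac13(x-2)^2(x+1)+O(h)$. This brings $Z$ to within $O(h)$ of $(-1,-\frac43)$.

*Left branch.* The difference $e=\hat y-\varphi(x)$ satisfies $\dot e=-(x+\delta)-\varphi'(x)(e+O(h))/\varepsilon$. It remains $O(h)$ while $x\le-\frac12$. Since $\bar x_1\to2-\sqrt8<-\frac12$, Gronwall's lemma applied to $\hat y$ completes the proof. ∎

*Proof of Theorem 2.3.* The hypotheses of Lemma 6.2 define an overwhelming event in $\mathcal F_1$. On it, $Z_1$ is admissible with a deterministic $t_0$, and $T=\bar T+r\tau$, where
$$\bar T=1+rt_0=T_++\int_{-1}^{-2r}\frac{x(2-x)}{x+\delta}\,dx\longrightarrow\tfrac12+\tfrac52=3.$$
By Lemma 6.1, the complementary event contributes $o(r^2)$ to $\mathbb E^0(T-\bar T)^2$. Along any convergent sequence of parameters, Proposition 5.5 shows that $(T-\bar T)/r$ converges to $\tau_\infty$ in law, together with its first two moments. The theorem follows by compactness and Proposition 2.1. ∎

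## 7 Weak noise

**Proposition 7.1.** *Consider a sequence of parameters with $r\to0$, $s\to0$ and $R\le10^{-3}$. Then $\sigma>r^4$ eventually, $m$ is bounded, and $\Delta/r\to\infty$.*

### 7.1 Upper bounds on the mean interval

Put $\xi=X+b$ and $\zeta=Y-\Phi(-b)$. Then (5.1) reads
$$\eta\dot\xi=\zeta-k\xi,\qquad d\zeta=-\xi\,dt+s\,dW,\qquad k=b-X+\tfrac r3(X^2-bX+b^2). \tag{7.1}$$

**Lemma 7.2.** *Fix $K$, and a time interval of length $\log^2(1/s)$. The probability that $|X|,|Y|\le K$ and $\xi\ne0$ throughout this interval tends to $0$ as $s\to0$. The convergence is uniform in the initial condition and in $\eta,b,r\le1$.*

*Proof.* On a subinterval $I=[t_1-S,t_1+S]$, let $\chi(t)=1/\cosh((t-t_1)/A)$. Two integrations by parts give
$$s\int_I\chi\,dW=\big[\chi\zeta-\eta\dot\chi\xi\big]_{\partial I}+\int_I(\chi-k\dot\chi+\eta\ddot\chi)\,\xi\,dt.$$
For $A=A(K)$ large, the factor multiplying $\xi$ is positive. For $S=C\log(1/s)$, the boundary term is at most $s$ in modulus. So $\xi>0$ on $I$ implies $\int_I\chi\,dW\ge-1$, an event of probability at most $1-c$.

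These events are independent for disjoint subintervals, whose number tends to infinity. The case $\xi<0$ is symmetric. ∎

**Lemma 7.3.** *Along the sequence, $m\le10\log^2(1/\sigma)$ eventually. If in addition $\sigma\ge r^4$, then $m\le C$.*

*Proof.* Apply Proposition 4.2 with $\alpha=\frac1{12}$, and Chebyshev's inequality. With probability at least $0.74$, we have $T\ge m/2$, and the zeros of $x+\delta$ in $[0,T]$ lie in two intervals of length $0.048\,m$. On this event, the times $t$ such that $[t,t+m/10]$ lies in $[0,T]$ and contains no zero have measure at least $m/10$. By (4.3),
$$\mathbb P_\mu(x+\delta\text{ has no zero in }[0,m/10])\ge\tfrac1{20}. \tag{7.2}$$
The first bound follows from Lemma 4.1 and Lemma 7.2, used with the scale $1$ in place of $r$.

For the second bound, we work in the original variables, with $\xi=x+\delta$ and $\hat\zeta=y-\varphi(-\delta)-\sigma W$. Suppose that $Z\in B$, $|\sigma W|\le h$ and $\xi\neq0$ on $[0,C_2]$, where $C_2$ is a large constant. Then $\hat\zeta$ is monotone, with derivative $-\xi$, and
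$$|\varepsilon\dot\xi-\hat\zeta|\le C_1\xi^2+2h.$$

We claim that $C_1\xi_t^2\ge\frac14|\hat\zeta_t|$ whenever $1\le t\le C_2-1$ and $|\hat\zeta_t|\ge r$. Suppose not. On $[t-h,t+h]$, we have $\hat\zeta=(1+o(1))\hat\zeta_t$. While $C_1\xi^2\le\frac14|\hat\zeta_t|$, the derivative $\dot\xi$ has a fixed sign, and $|\dot\xi|\ge|\hat\zeta_t|/(2\varepsilon)$. Going forward or backward from $t$, we find a zero of $\xi$ within a time $C\varepsilon r^{-1/2}\ll h$. This is a contradiction.

So $|\hat\zeta|^{1/2}$ changes at a rate at least $c$ while $|\hat\zeta|\ge r$. These times have total length at most a constant that does not depend on $C_2$. For large $C_2$, there is thus an integer $j$ with $|\hat\zeta|\le r$, and hence $|y|\le2r$, on $[j,j+3]$.

It follows that $|x|\le3\sqrt r$ on $[j+1,j+2]$. Indeed, $\varepsilon\dot x\ge\frac12x^2$ for $x\le-3\sqrt r$. And if $x$ reached $3\sqrt r$, it would remain above that level, so that $\hat\zeta$ would fall by more than $2r$.

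Now use Lemma 7.2 with the scale $\sqrt r$ in place of $r$. For $\sigma\ge r^4$, the time interval it requires has length $O(\sqrt r\log^2r)<1$ in the original units. A union bound over $j$ shows that $\mathbb P_\mu(\xi\text{ has no zero in }[0,C_2])\to0$. By (7.2), $m\le10C_2$. ∎

### 7.2 Construction of long loops

*Proof of Proposition 7.1.* We may assume that $(\eta,b)$ converges. Its limit satisfies $\sqrt\eta+b=1$. By Lemma 7.3 and (4.4), with $\mathbb P^0$-probability tending to $1$, we have $T\le\sigma^{-1/10}$, and
$$Z\in B,\qquad|\sigma W|\le\sigma^{9/10}\le h\qquad\text{on }[0,T]. \tag{7.3}$$

At the last time before $\rho$ at which $x=1$, we have $y\le-\frac23$. From then until $\rho$, the drift of $y$ is nonpositive. So $-C\le y_\rho\le-\frac12$. On $[\rho,\rho+h]$, we have $\varepsilon\dot x=y_\rho-\varphi(x)+O(h)$. Hence $Z_{\rho+h}$ is within $O(h)$ of the point of the left branch at height $y_\rho$.

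This state is admissible. We apply Proposition 5.5 conditionally on $\mathcal F_{\rho+h}$, and use the scaled time of Section 5.2. The path converges in probability to the entrance solution with $s=0$. In the original units, the scaled time $0$ comes at least $c$ after $\rho+h$.

**Case 1: the limit of $b$ is positive.** We first show that the limiting solution converges to the equilibrium. For $\eta=0$, this is clear from $\dot Y=\sqrt{-Y}-b$. For $\eta>0$, we use the first integral of [2], centred at the equilibrium:
$$H=(\zeta+\xi^2-\tfrac\eta2)e^{2\zeta/\eta},\qquad\dot H=-\tfrac{4b}\eta\xi^2e^{2\zeta/\eta}.$$
By (2.3), $\zeta+\xi^2=Y+X^2+2b\xi\to-\infty$ as $t\to-\infty$. So $H<0$. The sets $\{H\le-c\}$ are compact, and LaSalle's principle gives the convergence.

Return to (7.1). In the rectangle $\{|\xi|\le b/2,\ |\zeta|\le b^2/2\}$, we have $k\ge\frac32b$. The path can therefore leave it only through $|\zeta|=b^2/2$. In the rectangle, $G=\eta\xi^2+\zeta^2$ satisfies $\mathcal LG=-2k\xi^2+s^2\le s^2$. So the probability of an exit within a time $1/s$ is at most $4(G_0+s)/b^4$, where $G_0$ is the initial value.

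Starting at a large fixed scaled time, the path thus stays in the rectangle for a time $1/s$ with probability at least $0.9$. Hence $m\ge0.9\,r^{5/2}/\sigma$. Together with Lemma 7.3, this excludes $\sigma\le r^4$. It follows that $m\le C$.

By Lemma 7.2, except on an event of vanishing probability, $\xi$ has a zero within $\log^2(1/s)$ of each end of this stay. It also has a zero in $[\rho,\rho+h]$. Proposition 4.2 with $\alpha=\frac1{12}$ gives $48\Delta\ge\min(c,r/(2s))$. So $\Delta/r\to\infty$.

**Case 2: $b\to0$ and $\eta\to1$.** In the original variables, put
$$\omega(x)=\tfrac12+\tfrac18x-x^3,\qquad Q=\varepsilon(\dot x-\omega(x)).$$
Then $Q_\rho<0$, whereas $Q_T\ge\frac38\varepsilon$. A direct computation gives $dQ=(aQ-\beta)\,dt+\sigma\,dW$, where now
$$a=\frac{x(2-x)}\varepsilon-\omega'(x),\qquad\beta=\delta+\frac{x^2}4+\frac{x^3}8+x^4(2-x)+\varepsilon\omega\omega'.$$
Since $\omega(0)\omega'(0)>0$, we have for $x\le1$ and small $\varepsilon$
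$$\beta\ge c(\varepsilon+x^2),\qquad|a|\le C\varepsilon^{-3/2}(\varepsilon+x^2).$$

Suppose that $\sigma\le r^4$. Then $\sigma^{9/10}=o(\varepsilon^{3/2})$. On the event (7.3), the function $\hat Q=Q-\sigma(W-W_\rho)$ satisfies $\frac d{dt}\hat Q\le a\hat Q$ on $[\rho,T]$. So it remains negative, which contradicts $Q_T\ge\frac38\varepsilon$. Hence $\sigma>r^4$ eventually, and $m\le C$.

We pass to scaled variables, and keep the letters $Q,a,\beta$. Thus
$$dQ=(aQ-\beta)\,dt+s\,dW,\qquad a=X(2-rX)/\eta-r\omega'(rX),\qquad\beta\ge0.$$
The limiting solution is $X_t=\frac t2-2$, $Y_t=\frac12-X_t^2$, which does not explode. We follow $Q$ over three time intervals.

*Up to time $0$.* By Lemma 5.3 and Proposition 5.5, with probability tending to $1$ we have $X\le-1$, and hence $a\le-1$, on $[-t_0,0]$. Apply Itô's formula to $e^{2t}(Q_t^+)^2$, stopped when $X=-1$. The expectation of $(Q_0^+)^2$, restricted to that event, is at most $e^{-c/r}+\frac12s^2$. This is at most $s^2$, since $s>r^{5/2}$. So $\mathbb P(Q_0\le2s)\ge\frac12$ eventually.

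*From time $0$ to time $6$.* With $A_t=\int_0^ta$,
$$Q_6\le e^{A_6}\Big(Q_0+s\int_0^6e^{-A_t}\,dW_t\Big).$$
Here $a_t\to t-4$ uniformly, in probability. The integral therefore converges in probability to a nondegenerate Gaussian variable, independent of the past at time $0$. Hence $\mathbb P(Q_6\le-s)\ge c$.

*After time $6$.* While $\frac12\le X\le1/r$, we have $a\ge\frac14$. Let $\Gamma$ solve $d\Gamma=\frac14\Gamma\,dt+s\,dW$ with $\Gamma_6=-s$. It remains negative forever with a positive probability that does not depend on $s$. On that event, $\frac d{dt}(Q-\Gamma)\le a(Q-\Gamma)$. So $Q_6\le-s$ implies $Q\le\Gamma<0$ as long as $X\ge\frac12$. Since $Q$ is positive at the spike, $X$ must return to $\frac12$ first.

We conclude that, with probability at least $c$, the level $x=r/2$ is visited three times in $[t_+,T]$. The first visit is before the reset, the second is near the scaled time $5$, and the third is the return just found. The scaled time of this return tends to infinity in probability, because $X_t\to\frac t2-2$ on compact intervals. Proposition 4.2 with $\alpha<c/3$ gives $\Delta/r\to\infty$. ∎

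## 8 Strong noise and proof of the main theorem

**Proposition 8.1.** *For every $\sigma_0>0$, there is a $c>0$ such that $R\ge c$ for all $\sigma\ge\sigma_0$, uniformly in $\varepsilon$ and $\delta$. Moreover, $R\to\infty$ as $\sigma\to\infty$.*

*Proof.* Since $R$ does not depend on the unit of time, we may use (4.1), with $\sigma\in[\min(\sigma_0,1),1]$. By Lemma 4.1, there is a fixed $K$ such that $|Z_0|\le K$ with $\mathbb P_\mu$-probability at least $\frac12$. From such a point, $x$ is uniformly bounded as long as $|y|\le K+3$.

Girsanov's theorem then has the following consequence on any fixed time interval. Consider a set of paths bounded by $K+3$, whose probability for $y_0+\sigma W$ is bounded below. Then its probability for $y$ is bounded below as well, uniformly in the parameters.

If $y\le-2$ for a time $C$, then $x$ becomes nonpositive, and remains so while $y\le-2$. If afterwards $y\ge1$ for a time $C$, then a spike occurs. So a spike occurs in a fixed interval with probability at least $c$, and $m\le C_1$ for some $C_1\geq 1$.

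By keeping $y\le-2$ instead, we see that an interval of length $2C_1$ contains no spike with probability at least $c$. By (4.3),
$$\mathbb E^0(T-2C_1)^+\ge cm.$$
The left-hand side is at most $\mathbb E^0|T-m|\le\Delta$, so $R\ge c$. It is also at most $\mathbb E^0T^2$, so $R^2+1\ge c/m$.

When the original noise intensity tends to infinity, the parameters $\varepsilon$ and $\kappa$ in (4.1) tend to $0$. Fix $N$. Consider the event that $|y|\le K+3$ on $[0,1]$, and that there are $2N$ successive subintervals of length $\gamma$ on which, alternately, $y\le-\gamma$ and $y\ge\gamma$.

Brownian motion changes sign infinitely often just after hitting $0$. So for $\gamma=\gamma(N)$ small, this event has probability at least $c$, where $c$ does not depend on $N$. For small $\varepsilon$ and $\kappa$, it produces $N$ spikes. Thus $\liminf1/m\ge cN$ for every $N$, and $R\to\infty$. ∎

*Proof of Theorem 2.2.* Statement 1 follows from Theorem 2.3 and (2.4).

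Suppose that statement 2 fails. Then there is a sequence with $\ell\to0$ and $R\le M\ell$, along which $u=\sigma\ell^{-3/2}$ tends to $0$ or to $\infty$. After passing to a subsequence, one of the following holds.

- If $u\to0$, then $r\sim\ell$ and $s\to0$. Proposition 7.1 gives $R/\ell\to\infty$.
- If $u\to\infty$ and $\sigma\to0$, Theorem 2.3 gives $R\asymp\sigma^{2/3}\gg\ell$.
- If $\sigma$ is bounded below, Proposition 8.1 gives $R\ge c$.

Each case is a contradiction.

Statements 1 and 2 imply that $F_\theta\ge M$ outside $[K^{-1},K]$ for $\theta<1$, and for $\theta=1$ by continuity. Since $F_\theta(u)$ is positive and jointly continuous, statement 3 follows. Statement 4 follows from Propositions 7.1 and 8.1, because $\sigma\le\ell^4$ implies $\sigma\le r^4$ and $s\to0$. ∎

## 9 Analysis of the function $F_1$

*Proof of Proposition 2.4.* For $\eta=0$ and $s=\sqrt2$, the process $w=-Y$ is a diffusion with generator $\partial_w^2-\Psi_b'\partial_w$. Its Green function gives, for $f\ge0$,
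$$\mathbb E_w\int_0^{\tau_\infty}f(w_t)\,dt=\int_0^w\int_{w_1}^\infty e^{\Psi_b(w_1)-\Psi_b(w_2)}f(w_2)\,dw_2\,dw_1.$$
With $f=1$, we see that the mean hitting time $\bar m$ of $0$ satisfies $\bar m'(w)=\int_w^\infty e^{\Psi_b(w)-\Psi_b(w')}dw'$. The process $t+\bar m(w_t)$ is a martingale, so the variance of the hitting time is obtained by taking $f=2(\bar m')^2$. As $w\to\infty$, this variance tends to $J(b)$.

Let $t_w$ be the time at which the entrance solution first reaches $Y=-w$. Up to scaling, this solution satisfies the bounds of Lemma 5.3. So $t_w$ is deterministic up to $O(\Lambda w^{-1/8})$ when $\Lambda\le c\sqrt w$. In all cases, $|t_w|\le C(\Lambda+\sqrt w)+|\tau_\infty|$. Hence $\operatorname{Var}(t_w)\to0$ as $w\to\infty$. Since $\tau_\infty-t_w$ is independent of $t_w$, we obtain $V(0,b,\sqrt2)=J(b)$. The formula for $F_1$ follows from (2.4).

In the integral defining $J$, the parameter $b$ appears only in the factor $e^{b(w_3+w_4-w_1-w_2)}$, and $w_3+w_4-w_1-w_2>0$ on the domain. So $\log J$ is convex by Hölder's inequality, $J(b)\ge J(0)>0$, and $J$ grows at least exponentially. Therefore $\frac12\log J(b)-\log b$ is strictly convex, and tends to infinity at both ends of $(0,\infty)$. It has a unique minimiser. The last assertions follow from Theorem 2.2 and the continuity of $F_\theta$ as $\theta\to1$. ∎

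## References

[1] F. Baccelli and P. Brémaud. *Elements of Queueing Theory*. Second edition, Springer, 2003.

[2] S. M. Baer and T. Erneux. Singular Hopf bifurcation to relaxation oscillations II. *SIAM J. Appl. Math.* 52, 1992.

[3] B. Bergeot, N. Berglund and I. Zogheib. The dynamic saddle–node bifurcation with noise on the slow variable. arXiv preprint, December 2025.

[4] N. Berglund and B. Gentz. *Noise-Induced Phenomena in Slow-Fast Dynamical Systems: A Sample-Paths Approach*. Springer, 2006.

[5] N. Berglund and D. Landon. Mixed-mode oscillations and interspike interval statistics in the stochastic FitzHugh–Nagumo model. *Nonlinearity* 25, 2012. arXiv:1105.1278.

[6] G. Da Prato and J. Zabczyk. *Ergodicity for Infinite Dimensional Systems*. Cambridge University Press, 1996.

[7] C. Dellacherie and P.-A. Meyer. *Probabilities and Potential*, volumes A and B. North-Holland, 1978 and 1982.

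[8] R. E. L. DeVille, E. Vanden-Eijnden and C. B. Muratov. Two distinct mechanisms of coherence in randomly perturbed dynamical systems. *Phys. Rev. E* 72:031105, 2005.

[9] C. Doss and M. Thieullen. Oscillations and random perturbations of a FitzHugh–Nagumo system. Preprint, 2009.

[10] G. Hu, T. Ditzinger, C. Z. Ning and H. Haken. Stochastic resonance without external periodic force. *Phys. Rev. Lett.* 71:807, 1993.

[11] J. R. León and A. Samson. Hypoelliptic stochastic FitzHugh–Nagumo neuronal model: mixing, up-crossing and estimation of the spike rate. *Ann. Appl. Probab.* 28, 2018.

[12] B. Lindner, J. García-Ojalvo, A. Neiman and L. Schimansky-Geier. Effects of noise in excitable systems. *Phys. Rep.* 392, 2004.

[13] B. Lindner and L. Schimansky-Geier. Analytical approach to the stochastic FitzHugh–Nagumo system and coherence resonance. *Phys. Rev. E* 60:7270, 1999.

[14] E. F. Mishchenko and N. Kh. Rozov. *Differential Equations with Small Parameters and Relaxation Oscillations*. Plenum, 1980.

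[15] C. B. Muratov and E. Vanden-Eijnden. Noise-induced mixed-mode oscillations in a relaxation oscillator near the onset of a limit cycle. *Chaos* 18:015111, 2008.

[16] A. S. Pikovsky and J. Kurths. Coherence resonance in a noise-driven excitable system. *Phys. Rev. Lett.* 78:775, 1997.

[17] R. B. Sowers. Random perturbations of canards. *J. Theoret. Probab.* 21, 2008.

[18] Y. Wu. Curvature-dependent path concentration in stochastic fast-slow systems with noise on the slow variable. arXiv:2607.16217, 2026.
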